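\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Spec}{\operatorname{Spec}}
\def\ge{\geqslant}
\def\le{\leqslant}

\title[Specialization of finite groups]{Specialization of finite groups of birational selfmaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

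\begin{abstract}
We prove that finite groups of birational selfmaps specialize in smooth families of varieties of dimension at most~$4$. The same holds in any dimension if the special fiber is not birational to a product with~$\PP^2$.
\end{abstract}

\maketitle

\section{Introduction}

Finite subgroups of the birational automorphism group $\Bir(X)$ are well understood only for rather special varieties~$X$, see for instance \cite{DI}, \cite{PS18}, \cite{Loginov}, and~\cite{Yasinsky}. One would like to carry such information from a special member of a family over to a very general one. For this one has to know that a finite group acting birationally on the generic fiber also acts birationally on the special fiber.

We work over an algebraically closed field $\Bbbk$ of characteristic zero.

\begin{definition}
A \emph{smooth family} is a smooth projective morphism $\cX\to C$ with connected fibers, where $C$ is a smooth curve with a marked closed point~$o$. We denote by $X_o$ the fiber over~$o$, and by $X_{\bar\eta}$ the geometric generic fiber. We say that \emph{finite groups specialize} in this family if every finite subgroup of $\Bir(X_{\bar\eta})$ is isomorphic to a subgroup of~$\Bir(X_o)$.
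\end{definition}

If the special fiber is not ruled, then no birational selfmap of $\cX$ can contract it. This observation goes back to T.\,Matsusaka and D.\,Mumford. It was applied to selfmaps of finite order by N.\,Chen, L.\,Ji, and D.\,Stapleton.

\begin{theorem}[see \cite{MM}, \cite{CJS}]\label{theorem:MM}
Let $\cX\to C$ be a smooth family such that $X_o$ is not ruled. Then there is a homomorphism $\Bir(X_{\bar\eta})\to\Bir(X_o)$ that is injective on finite subgroups.
\end{theorem}

Theorem~\ref{theorem:MM} leaves out the varieties with the richest supply of finite groups. Indeed, rational varieties are ruled, and so are all threefolds with non-Jordan birational automorphism groups \cite[Theorem~1.8]{PS18}. When $X_o$ is ruled, a selfmap usually cannot be restricted to it: the involution $z\mapsto t/z$ of $\PP^1$ already degenerates at~$t=0$. In this case the following theorem of M.\,Kontsevich and Yu.\,Tschinkel is still available. It builds on the work of J.\,Nicaise and E.\,Shinder~\cite{NS}.

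\begin{theorem}[\cite{KT}]\label{theorem:KT}
If the geometric generic fibers of two smooth families over $C$ are birational, then so are their special fibers.
\end{theorem}

A.\,Kresch and Yu.\,Tschinkel \cite{KrT} proved an equivariant version of Theorem~\ref{theorem:KT}. It compares two actions that are assumed to extend to smooth families, and thus it does not provide an action on~$X_o$. Our main result is that in small dimensions such an action always exists.

\begin{theorem}\label{theorem:dim-4}
Finite groups specialize in every smooth family whose fibers have dimension at most~$4$.
\end{theorem}

In arbitrary dimension we show that the line in the ruledness condition of Theorem~\ref{theorem:MM} can be replaced by a plane, as far as finite groups are concerned.

\begin{theorem}\label{theorem:any-dim}
Finite groups specialize in a smooth family $\cX\to C$ in each of the following cases:
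\begin{itemize}
\item[(i)] $X_o$ is not birational to $Y\times\PP^2$ for any variety $Y$;
\item[(ii)] the fibers of the maximal rationally connected fibration of $X_o$ have dimension at most~$2$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{corollary:very-general}
Let $\cX\to T$ be a smooth projective morphism of complex varieties with connected fibers. Let $X$ be a fiber that has dimension at most $4$ or satisfies one of the conditions of Theorem~\textup{\ref{theorem:any-dim}}, and let $X'$ be a very general fiber. Then every finite subgroup of $\Bir(X')$ embeds into~$\Bir(X)$.
\end{corollary}

In particular, any bound for the orders of finite subgroups of $\Bir(X)$, and any bound for its Jordan constant, also holds for~$\Bir(X')$. A very general deformation of a smooth rational fourfold need not be even stably rational~\cite{HPT}. Nevertheless, all its finite groups of birational selfmaps embed into~$\Bir(\PP^4)$. We were not able to remove the assumptions of Theorem~\ref{theorem:any-dim} in dimension $5$ and higher, see Question~\ref{question:general}.

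Theorem~\ref{theorem:KT} is proved by checking that an alternating sum of birational classes of strata does not depend on a normal crossing model. We use the same classes. Instead of adding them up, we write them on the vertices and edges of a part of the dual graph, and follow this graph through blow ups as D.\,Stepanov \cite{Stepanov} did for dual complexes. In case~(i) the graph contains a canonical tree labeled by the class of~$X_o$, and a finite group has a fixed point on this tree. Otherwise we start with an invariant rationally connected subvariety of the special fiber, which comes from a theorem of A.\,Hogadi and C.\,Xu~\cite{HX}; compare the use of such subvarieties in~\cite{PS16}. Then we improve it by moving along the graph.

The graph is constructed in \S\ref{section:graphs}. In \S\ref{section:invariant} we study invariant subvarieties of degenerations. The results stated above are proved in~\S\ref{section:specialization}.

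\smallskip
Varieties over a field $\KK$ are integral, but not necessarily geometrically integral. Such a variety is \emph{ruled}, respectively \emph{$2$-ruled}, if it is birational over $\KK$ to $Y\times\PP^1$, respectively to $Y\times\PP^2$, for some variety~$Y$. In particular, a variety of dimension zero is not ruled. A variety over $\KK$ is \emph{rationally connected} if it is geometrically integral and its projective models are rationally connected over the algebraic closure of~$\KK$.

\section{Graphs of degenerations}\label{section:graphs}

In this section we fix a smooth quasi-projective variety $Z$ and a smooth prime divisor $B\subset Z$, and put $\KK=\Bbbk(B)$. We freely replace $Z$ by a neighborhood of the generic point of~$B$. The basic example is $Z=C$ and $B=o$.

A \emph{model} is a smooth variety $\cY$ with a surjective projective morphism to $Z$ such that the reduced preimage of $B$ is a simple normal crossing divisor. We call this divisor the \emph{boundary}. We may assume that all irreducible components of the boundary, and of all intersections of these components, dominate~$B$. A subvariety of the boundary that dominates $B$ is regarded as a variety over $\KK$ by passing to its generic fiber. Thus the components of the boundary are smooth projective varieties over $\KK$ of dimension $\dim\cY-\dim Z$.

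\begin{definition}\label{definition:graph}
The vertices of the graph $\Gamma(\cY)$ are the components of the boundary of~$\cY$. The edges joining two different vertices $E$ and $E'$ are those irreducible components of $E\cap E'$ that are not ruled over~$\KK$. The \emph{type} of a vertex $E$ is the birational class of $E$ over~$\KK$. The type of an edge $D$ is the birational class of $D\times\PP^1$ over~$\KK$.
\end{definition}

\begin{definition}
Let $\theta$ be a type that is not $2$-ruled. A \emph{block} of type $\theta$ is a connected component of the union of all vertices and open edges of type $\theta$ in the topological space~$\Gamma(\cY)$. An \emph{exit} of a block is a pair $(D,E)$, where $D$ is an edge of the block, and $E$ is an endpoint of $D$ that does not belong to the block.
\end{definition}

We will use the weak factorization theorem in the following form.

\begin{theorem}[{see \cite[Theorem~0.3.1]{AKMW}}]\label{theorem:WF}
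After shrinking $Z$, any two models that are birational over $Z$ are connected by a chain of blow ups and blow downs of models. The centers are smooth, irreducible, and have simple normal crossings with the boundary.
\end{theorem}

To obtain this form, compactify both models over a compactification of~$Z$, and choose an open subset disjoint from the boundaries on which they are isomorphic. By Hironaka's theorem, blow ups of the above kind make its complement a simple normal crossing divisor in both compactifications. Now the cited theorem applies. Each intermediate variety maps to one of the two ends, and hence to the compactification of~$Z$.

\begin{proposition}\label{proposition:forest}
Let $\cY$ be a model. Suppose that it is birational over $Z$ to a model whose boundary has a single component~$X$. Then the following assertions hold.
\begin{itemize}
\item[(i)] The graph $\Gamma(\cY)$ has no cycles.
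\item[(ii)] If $X$ is not $2$-ruled over $\KK$, then $\Gamma(\cY)$ has exactly one block without exits, and its type is the class of~$X$.
\item[(iii)] If $X$ is $2$-ruled over $\KK$, then every block of $\Gamma(\cY)$ has exactly one exit.
\end{itemize}
\end{proposition}

\begin{proof}
All assertions hold for a graph that consists of the single vertex~$X$. By Theorem~\ref{theorem:WF}, it is enough to check that a blow up $\cY'\to\cY$ as in that theorem preserves the following numbers:
\begin{itemize}
\item the first Betti number of the graph;
\item for every type $\theta$ and every $j\neq1$, the number of blocks of type $\theta$ with exactly $j$ exits.
\end{itemize}

Let $W$ be the center of the blow up, and let $c\ge2$ be its codimension in~$\cY$. If the image of $W$ in $Z$ does not contain $B$, we remove this image from~$Z$. If $W$ dominates $Z$, then it is transversal to all strata of the boundary. In this case each stratum is replaced by a birational one, and neither the graph nor the types change.

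Thus we may assume that $W$ is contained in the boundary and dominates~$B$. The only new vertex is the exceptional divisor $F$, which is birational to $W\times\PP^{c-1}$. Let $E_i$ be the components of the boundary of $\cY$, and let $E_i'$ be their proper transforms. The components of $E_i'\cap E_j'$ are the proper transforms of the components of $E_i\cap E_j$ different from~$W$. If $W\not\subset E_i$, then every component of $F\cap E_i'$ is the projectivization of a vector bundle of rank $c$, and so it is ruled. If $W\subset E_i$, then $F\cap E_i'$ is birational to $W\times\PP^{c-2}$. This leaves three possibilities.

Suppose that $c\ge3$, or that $W$ is ruled. Then $F$ is $2$-ruled, and no edge appears or disappears. The graph acquires an isolated vertex that belongs to no block.

Suppose that $c=2$, and that $W$ is not ruled and lies in two components of the boundary. Then $W$ is an edge of $\Gamma(\cY)$, and $F$ subdivides it. The vertex $F$ and both new edges have the same type as the edge~$W$. Hence the blocks and the numbers of their exits stay the same.

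Finally, suppose that $c=2$, and that $W$ is not ruled and lies in a unique component~$E_i$. Then $F$ is joined to $E_i$ by one new edge, and there are no other new edges. This edge and the vertex $F$ have the same type~$\theta$, namely the class of $W\times\PP^1$. If $\theta$ is $2$-ruled, the blocks do not change. Assume that it is not. If $E_i$ also has type $\theta$, then the block containing $E_i$ grows but gets no new exits. Otherwise $F$ and the new edge form a new block, which has exactly one exit.

In each case the numbers listed above are preserved.
\end{proof}

The next lemma will allow us to pass from an edge to its endpoint.

\begin{lemma}\label{lemma:divisor}
Let $E$ be a smooth projective ruled variety over $\KK$, and let $D\subset E$ be a prime divisor. If $D$ is rationally connected and not ruled, then $E$ is rationally connected.
\end{lemma}

\begin{proof}
Choose a birational map $E\dashrightarrow Y\times\PP^1$ with $Y$ smooth and projective. By Abhyankar's lemma \cite[Theorem~VI.1.2]{Kollar}, every divisor contracted by this map is ruled. So $D$ is birational to a prime divisor on $Y\times\PP^1$. The latter is not the preimage of a divisor on~$Y$, again because it is not ruled. Therefore $D$ dominates~$Y$. It follows that $Y$ is rationally connected, and so is~$E$.
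\end{proof}

\section{Invariant subvarieties}\label{section:invariant}

From now on we fix a smooth family $\cX\to C$ with fibers of dimension~$n$, and a finite group $G\subset\Bir(X_{\bar\eta})$. We may replace $C$ by a finite cover with a marked point over $o$, or by a neighborhood of~$o$, since this changes neither $X_o$ nor~$X_{\bar\eta}$. In particular, we may assume that $G$ acts on $\cX$ by birational selfmaps over~$C$.

\begin{lemma}\label{lemma:semistable}
After such a change of $C$, there is a projective birational morphism $\cY\to\cX$ such that $\cY$ is smooth, the action of $G$ on $\cY$ is regular, and the fiber $Y_o$ of $\cY$ over $o$ is a reduced simple normal crossing divisor.
\end{lemma}

\begin{proof}
Consider the fiber product over $C$ of copies of $\cX$ indexed by~$G$, and take the closure of the image of the map $x\mapsto(gx)_{g\in G}$. This variety carries a regular action of $G$ and has a projective birational morphism to~$\cX$. It remains to apply to it the equivariant semistable reduction theorem~\cite{Wang}.

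We recall why the usual construction of \cite[Chapters~II and~III]{KKMS} can be made equivariant. One starts with an equivariant resolution in which different components of the special fiber from one orbit are disjoint, see~\cite{AW}. Then an element of $G$ that preserves a cell of the associated polyhedral complex fixes this cell pointwise. So the required projective subdivision can be pulled back from the quotient complex.
\end{proof}

We fix $\cY$ as in Lemma~\ref{lemma:semistable}. Note that $G$ need not preserve the proper transform of~$X_o$.

\begin{lemma}\label{lemma:normal}
Let $W\subset Y_o$ be an irreducible $G$-invariant subvariety of dimension $d$ over~$\Bbbk$. Then $G$ embeds into $\Bir(W\times\PP^{n-d})$.
\end{lemma}

\begin{proof}
Let $(\cO,\mm)$ be the local ring of $\cY$ at the generic point of~$W$. It is regular of dimension $c=n+1-d$. Let $t$ be a local parameter on $C$ at~$o$. Since $Y_o$ is a reduced simple normal crossing divisor, there are regular parameters $x_1,\dots,x_c$ of $\cO$ such that $t=ux_1\cdots x_j$ for some unit $u$ and some $j\ge1$. The group $G$ acts on the graded ring
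$$
R=\bigoplus_{i\ge0}\mm^i/\mm^{i+1}=\Bbbk(W)[x_1,\dots,x_c].
$$
This action is faithful. Indeed, an element acting trivially on $R$ is unipotent on each $\cO/\mm^i$. Having finite order, it is trivial on these rings, and hence on~$\cO$.

The initial form $\tau=\bar ux_1\cdots x_j$ of $t$ is $G$-invariant. Thus $G$ acts on the domain $R/(\tau-1)$. Its field of fractions is $\Bbbk(W)(x_2,\dots,x_c)$, that is, the function field of $W\times\PP^{n-d}$. Suppose that $g\in G$ acts trivially on $R/(\tau-1)$. Then for every homogeneous $f\in R$ the homogeneous polynomial $g(f)-f$ is divisible by $\tau-1$. Since $\tau-1$ is not homogeneous, we get $g(f)=f$. Hence $g=1$.
\end{proof}

Next we put the maximal rationally connected fibration of $X_o$ into an equivariant family.

\begin{lemma}\label{lemma:MRC}
There are a smooth quasi-projective variety $Z$ over $C$ with a regular action of $G$, an open subset $\cX^\circ\subset\cX$, and a projective morphism $\cX^\circ\to Z$ over $C$ with rationally connected generic fiber, such that the following holds.
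\begin{itemize}
\item[(i)] The fiber $B$ of $Z$ over $o$ is a smooth prime divisor, and the morphism $X_o\cap\cX^\circ\to B$ is the maximal rationally connected fibration of~$X_o$.
\item[(ii)] The preimage $\cY^\circ\subset\cY$ of $\cX^\circ$ is $G$-invariant, and the morphism $\cY^\circ\to Z$ is $G$-equivariant.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Theorem~IV.5.9]{Kollar}, there are an open subset $\cX^\circ\subset\cX$ that is dense in every fiber, and a proper morphism $\cX^\circ\to Z$ over $C$ that restricts to the maximal rationally connected fibration of every fiber. Normalizing $Z$ and shrinking it around the generic point of its fiber $B$ over~$o$, we obtain~(i). The variety $B$ is not uniruled by \cite[Corollary~1.4]{GHS}. Since the maximal rationally connected fibration is canonical, the group $G$ preserves the subfield $\Bbbk(Z)\subset\Bbbk(\cX)$.

We claim that $G$ preserves the valuation of $\Bbbk(Z)$ given by~$B$. To check this, we may extend $\Bbbk$ and assume that it is uncountable. Suppose that the claim fails. Then there is a smooth birational model $\bar Z$ of $Z$, projective over $C$, whose fiber over $o$ contains the transform $\bar B$ of $B$ and another component $B'$ birational to~$B$. A very general point $z\in B'$ lies on no other component of this fiber, and on no rational curve contained in the fiber.

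Resolve the map $\cX\dashrightarrow\bar Z$ by a sequence of blow ups $\tilde\cX\to\cX$ with smooth centers. Choose a point of $\tilde\cX$ over $z$, and let $\Phi$ be the fiber of $\tilde\cX\to\cX$ through this point. The set $\Phi$ is rationally chain connected, so its image in $\bar Z$ is the point~$z$. On the other hand, $\Phi$ meets the proper transform of $X_o$, which is mapped to~$\bar B$. Thus $z\in\bar B$. This contradiction proves the claim.

We can now shrink $Z$ around the generic point of $B$ so that the action of $G$ on $Z$ becomes regular. The morphism $\cY^\circ\to Z$ is proper, so its graph is closed in $\cY\times Z$. Hence this graph coincides with the closure of the graph of the equivariant rational map $\cY\dashrightarrow Z$, and is $G$-invariant. This gives~(ii).
\end{proof}

We will need the following result on degenerations of rationally connected varieties.

\begin{theorem}[{see \cite[Theorem~1.2]{HX}}]\label{theorem:HX}
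Let $M\to T$ be a projective morphism of varieties over $\Bbbk$ with rationally connected generic fiber, and suppose that $T$ is smooth. Then the fiber over any scheme-theoretic point $y\in T$ contains a rationally connected subvariety defined over the residue field of~$y$.
\end{theorem}

\begin{corollary}\label{corollary:HX}
In the notation of Lemma~\textup{\ref{lemma:MRC}}, there is an irreducible $G$-invariant subvariety $W\subset Y_o\cap\cY^\circ$ that dominates $B$ and whose generic fiber over $B$ is rationally connected.
\end{corollary}

\begin{proof}
We use the standard trick of twisting by a generic torsor. Let $U$ be a dense open subset of a faithful linear representation of $G$ on which the action is free. Consider the morphism
$$
(\cY^\circ\times U)/G\longrightarrow(Z\times U)/G.
$$
Its base is smooth, and after the \'etale base change to $Z\times U$ it becomes the morphism $\cY^\circ\times U\to Z\times U$. So Theorem~\ref{theorem:HX} applies to its fiber over the generic point of $(B\times U)/G$. Pull back the resulting subvariety and take the closure. This gives an irreducible $G$-invariant subvariety $\tilde W\subset\cY^\circ\times U$ that is mapped onto $B\times U$ with rationally connected generic fiber.

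Since $U$ is rational, the generic fiber of $\tilde W\to B$ is rationally connected by \cite[Corollary~1.3]{GHS}. Hence one can take for $W$ the closure of the image of $\tilde W$ in~$\cY^\circ$.
\end{proof}

\section{Specialization}\label{section:specialization}

We keep the notation of \S\ref{section:invariant}, and treat separately the special fibers that are $2$-ruled and those that are not.

\begin{proposition}\label{proposition:not-2-ruled}
If $X_o$ is not $2$-ruled, then $G$ embeds into $\Bir(X_o)$.
\end{proposition}

\begin{proof}
Regard $\cX$ and $\cY$ as models over the curve $C$ with the divisor~$o$. The group $G$ acts on the graph $\Gamma(\cY)$ and preserves the types. By Proposition~\ref{proposition:forest}(ii) there is a unique block $\Delta$ without exits, so $\Delta$ is $G$-invariant. It contains the endpoints of all its edges, and thus it is a finite tree by Proposition~\ref{proposition:forest}(i).

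The center of this tree is a $G$-invariant vertex $E$ or a $G$-invariant edge~$D$. By Lemma~\ref{lemma:normal}, the group $G$ embeds into $\Bir(E)$ or into $\Bir(D\times\PP^1)$, respectively. The variety in question represents the type of $\Delta$, so it is birational to~$X_o$.
\end{proof}

\begin{proposition}\label{proposition:2-ruled}
Suppose that $X_o$ is $2$-ruled. Let $B$ be the base of its maximal rationally connected fibration. Put $\KK=\Bbbk(B)$ and $m=n-\dim B$. Then there are rationally connected varieties $S_o$ and $S$ of dimension $m-2$ over $\KK$ such that
$$
\Bbbk(X_o)\cong\KK(S_o\times\PP^2),
$$
and $G$ acts faithfully on the field $\KK(S\times\PP^2)$ by automorphisms over~$\Bbbk$.
\end{proposition}

\begin{proof}
Let $X$ be the generic fiber of $X_o\dashrightarrow B$. Choose a birational equivalence between $X_o$ and a product $Y\times\PP^2$. Since $B$ is not uniruled, the map from this product to $B$ factors through~$Y$. So $X$ is birational over $\KK$ to $S_o\times\PP^2$ for some~$S_o$. The variety $S_o$ is rationally connected because $X$ is.

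Regard the varieties $\cX^\circ$ and $\cY^\circ$ from Lemma~\ref{lemma:MRC} as models over $Z$, and put $\Gamma=\Gamma(\cY^\circ)$. By Proposition~\ref{proposition:forest}, the graph $\Gamma$ has no cycles, and each of its blocks has exactly one exit. It follows that every vertex of $\Gamma$ is ruled over~$\KK$. Indeed, the type of an edge is always ruled, so a vertex that is not ruled would form a block without exits.

An element of $G$ induces an automorphism of $\KK$, together with isomorphisms between strata that are compatible with this automorphism. It may change the types. However, it preserves the properties of being ruled and $2$-ruled, and takes equal types to equal types. Hence $G$ acts on $\Gamma$, and permutes the blocks and their exits.

Let us call an irreducible subvariety $W$ of the boundary of $\cY^\circ$ \emph{good} if it is $G$-invariant, dominates~$B$, and is rationally connected over~$\KK$. Define its type as the class of
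$$
W\times\PP^{\,m-\dim_\KK W}
$$
over~$\KK$. For vertices and edges this agrees with Definition~\ref{definition:graph}. It is enough to find a good subvariety of $2$-ruled type. Indeed, such a type is represented by $S\times\PP^2$ with $S$ rationally connected, and Lemma~\ref{lemma:normal} applied to the closure of $W$ in $Y_o$ gives the required action.

Suppose that no good subvariety has $2$-ruled type. By Corollary~\ref{corollary:HX}, a good subvariety $W$ exists. By our assumption, either $W$ is a vertex of $\Gamma$, or it has dimension $m-1$ over $\KK$ and is not ruled. In the latter case either $W$ is an edge, or it lies in a unique component $E$ of the boundary. Such a component $E$ is $G$-invariant, and it is rationally connected by Lemma~\ref{lemma:divisor}. Thus in any case $\Gamma$ has a good vertex or a good edge.

This vertex or edge belongs to some block $\Delta_1$, since its type is not $2$-ruled. The block $\Delta_1$ is $G$-invariant, and its type is rationally connected. Let $(D_1,E_1)$ be its exit. Since the exit is unique, the vertex $E_1$ is $G$-invariant. The edge $D_1$ belongs to $\Delta_1$, so it is rationally connected. It is not ruled, and it is a divisor on the ruled variety~$E_1$. By Lemma~\ref{lemma:divisor}, the vertex $E_1$ is good. Hence it belongs to a block $\Delta_2\neq\Delta_1$, and we can repeat the argument.

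We obtain an infinite sequence of blocks $\Delta_i$ with exits $(D_i,E_i)$ such that $E_i\in\Delta_{i+1}$ and $\Delta_{i+1}\neq\Delta_i$. For each $i$, join $E_i$ to $E_{i+1}$ by a shortest path made of edges of~$\Delta_{i+1}$. Each of these paths has positive length. Two consecutive paths have no common edges, because their edges lie in different blocks. Together they form an infinite path without backtracking in the finite graph~$\Gamma$. This is impossible, since $\Gamma$ has no cycles.
\end{proof}

The main results follow from these two propositions.

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:any-dim}}]
Case~(i) is Proposition~\ref{proposition:not-2-ruled}. In case~(ii) we may therefore assume that $X_o$ is $2$-ruled. Then $m=2$ in the notation of Proposition~\ref{proposition:2-ruled}, so that $S_o\cong S\cong\Spec\KK$. Hence $G$ acts faithfully on the field~$\Bbbk(X_o)$.
\end{proof}

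\begin{proof}[Proof of Theorem~\textup{\ref{theorem:dim-4}}]
By Theorem~\ref{theorem:any-dim}, we may assume that $X_o$ is $2$-ruled and that $m\ge3$. By Proposition~\ref{proposition:2-ruled}, it is enough to show that both $S_o$ and $S$ are rational over~$\KK$.

If $m=3$, then $\dim B\le1$, and both varieties are birational to conics. These conics have $\KK$-points by Tsen's theorem, and so they are rational. If $m=4$, then $\KK=\Bbbk$. In this case both varieties are rationally connected surfaces over an algebraically closed field, and so they are again rational.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{corollary:very-general}}]
The family is defined over a countable algebraically closed subfield $\Bbbk_0\subset\CC$. Let $T_0$ be its base over~$\Bbbk_0$. The fiber $X'$ lies over a point of $T$ that is mapped to the generic point of~$T_0$. Choose a morphism from a smooth irreducible curve $C$ to $T$ whose image contains this point and the point under~$X$. The induced smooth family over $C$ has special fiber~$X$. Both its geometric generic fiber $X_{\bar\eta}$ and the variety $X'$ are obtained by extension of scalars from the geometric generic fiber over~$T_0$.

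An extension of algebraically closed fields does not change the isomorphism classes of finite groups acting birationally on a variety. Indeed, an action over the larger field can be spread out over a finitely generated algebra and restricted to a general closed point. Thus every finite subgroup of $\Bir(X')$ embeds into $\Bir(X_{\bar\eta})$. It remains to apply Theorems~\ref{theorem:dim-4} and~\ref{theorem:any-dim}.
\end{proof}

If $X_o$ is a rational fivefold, then Proposition~\ref{proposition:2-ruled} only gives an action of $G$ on $S\times\PP^2$ for some rationally connected threefold~$S$. To go further in the same way one would have to include triple intersections of components, and the trees would be replaced by two-dimensional complexes. So the following remains open.

\begin{question}\label{question:general}
Do finite groups specialize in every smooth family? In particular, does every finite group acting birationally on a very general deformation of a smooth rational fivefold embed into~$\Bir(\PP^5)$?
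\end{question}

\end{document}
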